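\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Chv\'atal's theorem for random graphs]{Chv\'atal's theorem for random graphs with a shift of optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conjecture of Condon, Espuny D\'iaz, Kim, K\"uhn, and Osthus, which transfers Chv\'atal's degree sequence condition for Hamiltonian cycles to subgraphs of the random graph $G(n,p)$ with $p\geq C\log n/n$. In this setting an index in Chv\'atal's condition has to be shifted. They conjectured that a shift by $\eps n$ suffices and showed that a shift by $1/(3p)$ does not. We show that a shift by $O(1/p)$ is already enough. The result extends to pseudorandom graphs, including those of constant degree.
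\end{abstract}

\maketitle

\section{Introduction}

Degree conditions for Hamiltonian cycles in dense graphs are well understood. Dirac~\cite{Dirac} showed that minimum degree $n/2$ suffices, and P\'osa~\cite{Posa} allowed almost half of the degrees to be smaller. The best possible monotone condition on the degree sequence is due to Chv\'atal~\cite{Chvatal}.

\begin{theorem}\label{thm:chv}
A graph on $n\geq3$ vertices with degrees $d_1\leq\dots\leq d_n$ is Hamiltonian if $d_i\geq i+1$ or $d_{n-i}\geq n-i$ holds for every $i<n/2$.
\end{theorem}

These theorems say which graphs $H$ may be deleted from $K_n$ without destroying Hamiltonicity. Following Sudakov and Vu~\cite{SV}, one can ask the same question with the random graph $G(n,p)$ in place of $K_n$. Lee and Sudakov~\cite{LS} proved that for $p\geq C\log n/n$, asymptotically almost surely (a.a.s.) one may delete any $H$ of maximum degree at most $(1/2-\eps)np$. They also asked for a characterisation of the degree sequences that may be deleted. Condon, Espuny D\'iaz, Kim, K\"uhn, and Osthus~\cite{CEKKO} proposed the following condition as an asymptotic answer.

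\begin{dfn}
Let $H$ be a graph on $[n]$, labelled so that $d_H(1)\geq\dots\geq d_H(n)$. We call $H$ \emph{$(p,\eps,s)$-admissible} if every positive integer $i<n/2$ satisfies
\begin{equation}\label{eq:adm}
d_H(i)\leq(n-i-\eps n)p\qquad\text{or}\qquad d_H(n-i-s)\leq(i-\eps n)p\,.
\end{equation}
The second alternative counts as false if $n-i-s<1$. The integer $s\geq0$ is the \emph{shift}.
\end{dfn}

The smaller the shift, the more graphs are admissible. The analogue of P\'osa's theorem and a Chv\'atal type result for matchings were both obtained in~\cite{CEKKO}.

\begin{theorem}\label{thm:old}
For every $\eps>0$ there is a $C$ such that for $p\geq C\log n/n$, a.a.s.\ all spanning subgraphs $H$ of $\Gamma=G(n,p)$ have the following properties. If the first alternative in~\eqref{eq:adm} holds for all $i<n/2$, then $\Gamma\setminus H$ is Hamiltonian. If $n$ is even and $H$ is $(p,\eps,\eps n)$-admissible, then $\Gamma\setminus H$ has a perfect matching.
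\end{theorem}

The corresponding statement for Hamiltonian cycles was left open.

\begin{conj}[{\cite[Conjecture 1.7]{CEKKO}}]\label{conj}
For every $\eps>0$ there is a $C$ such that for $p\geq C\log n/n$, a.a.s.\ $\Gamma\setminus H$ is Hamiltonian for every $(p,\eps,\eps n)$-admissible $H\subseteq\Gamma=G(n,p)$.
\end{conj}

There has since been much progress under minimum degree conditions. Dirac's theorem was transferred to random digraphs by Montgomery~\cite{Mont} and to random regular graphs by Condon, Espuny D\'iaz, Gir\~ao, K\"uhn, and Osthus~\cite{CEGKO}. Building on~\cite{DMMPS}, Dragani\'c, Kim, Lee, Munh\'a Correia, Pavez-Sign\'e, and Sudakov~\cite{DKLMPS} transferred it to pseudorandom graphs. For recent work on regular graphs with weaker expansion, see~\cite{BJ,Muy}.

We prove Conjecture~\ref{conj} with a much smaller shift.

\begin{theorem}[Main result]\label{thm:main}
For every $\eps>0$ there is a $C$ such that for $p\geq C\log n/n$, a.a.s.\ $\Gamma\setminus H$ is Hamiltonian for every $(p,\eps,\lceil C/p\rceil)$-admissible $H\subseteq\Gamma=G(n,p)$.
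\end{theorem}

Since $C/p\leq n/\log n$, this implies the conjecture and both parts of Theorem~\ref{thm:old}. Two constructions from~\cite{CEKKO} show that little room is left.

\begin{example}
(i) Deleting all edges between a fixed set of size $n/3$ and its complement disconnects $\Gamma$. Hence the term $-\eps n$ in~\eqref{eq:adm} cannot be replaced by $+\eps n$.

(ii) Let $\eps<10^{-6}$ and $C\log n/n\leq p\leq1/25$. By~\cite[Theorem~3.1]{CEKKO}, there is a.a.s.\ a $(p,\eps,\lceil1/(3p)\rceil)$-admissible $H\subseteq\Gamma$ for which $\Gamma\setminus H$ has no matching of size $\lfloor n/2\rfloor$. So the shift in Theorem~\ref{thm:main} is optimal up to the value of $C$.
\end{example}

Our proof uses only the distribution of the edges of $\Gamma$. Write $e_\Gamma(X,Y)$ for the number of pairs $(x,y)\in X\times Y$ with $xy\in E(\Gamma)$. For $d,\lambda>0$, an $n$-vertex graph $\Gamma$ is \emph{$(d,\lambda)$-jumbled} if
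\begin{equation}\label{eq:jumbled}
\Bigl|e_\Gamma(X,Y)-\frac dn|X||Y|\Bigr|\leq\lambda\sqrt{|X||Y|}\qquad\text{for all }X,Y\subseteq V(\Gamma).
\end{equation}

\begin{theorem}\label{thm:pseudo}
For every $\eps\in(0,1)$ there is a $C$ with the following property. Let $\Gamma$ be a $(d,\lambda)$-jumbled graph on $n$ vertices with $d\geq C\lambda$, all of whose degrees lie between $(1-\eps/2)d$ and $2d$. If $H\subseteq\Gamma$ is $(d/n,\eps,s)$-admissible for $s=\lceil C\lambda^2n/d^2\rceil$, then $\Gamma\setminus H$ is Hamiltonian.
\end{theorem}

For $p\geq C\log n/n$ with $C$ large, $G(n,p)$ is a.a.s.\ $(np,O(\sqrt{np}))$-jumbled and has all degrees in $(1\pm\eps/2)np$, see~\cite[Lemmas~2.2 and~2.3]{CEKKO}. Thus Theorem~\ref{thm:pseudo} implies Theorem~\ref{thm:main}. By Friedman's eigenvalue bound~\cite{Fri} and the expander mixing lemma, it also applies to random $d$-regular graphs for large fixed $d$, with a shift of $O(n/d)$.

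Two ideas in the proof have parallels in Sch\"ulke's P\'osa type theorem for $3$-uniform hypergraphs~\cite{Sch}. The first is to make connections by \emph{climbing}: every step gains a fixed amount, so a bounded number of steps leads to a position from which it is easy to connect. The second resembles his absorber, a \emph{cascade} of short paths whose beginnings and ends can be paired up in two ways. We use cascades without a vertex to be absorbed. They will cover linearly many vertices, and we choose between their two pairings at random.

Logarithms are to base $2$, and $[x]=\{1,\dots,\lfloor x\rfloor\}$. Digraphs have no loops or parallel edges. In a digraph, $e(A,B)$ counts the edges from $A$ to $B$, and $e(X)=e(X,X)$. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$.

\subsection*{Organisation}
Section~\ref{sec:overview} states two auxiliary results and derives Theorem~\ref{thm:pseudo} from them. The first is proved in Section~\ref{sec:stair} and the second in Sections~\ref{sec:sparse}--\ref{sec:casc}. Section~\ref{sec:concl} lists some open problems.

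\section{Overview and Final Proof}\label{sec:overview}

With a shift of $o(n)$, the graph $G=\Gamma\setminus H$ need not expand: it may contain a large independent set with barely more neighbours than vertices. We show that all such obstructions are nested. They cut $G$ into boundedly many blocks, each of which expands, and the shift ensures that the blocks are unbalanced in the harmless direction.

It is convenient to state this for sequences. Fix $\eps\in(0,1)$. A \emph{critical sequence} is a sequence of pairs $(\Gamma,H)$ satisfying the hypotheses of Theorem~\ref{thm:pseudo} with values of $C$ that tend to infinity. Asymptotic notation refers to this sequence. Applying~\eqref{eq:jumbled} to a vertex and to an edge gives $\lambda\geq\max(d/n,1-d/n)\geq1/2$. Hence $d,n\to\infty$, $\lambda=o(d)$, and $s=o(n)$.

\begin{lemma}[Staircase Lemma]\label{lem:stair}
Every critical sequence has a subsequence for which there are constants $t\in\mathbb N$ and $\gamma,c_1,\dots,c_t>0$ and partitions $[n]=V_1\cup\dots\cup V_t$ with the following properties, where $j^*=t+1-j$.
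\begin{enumerate}[label={\rm(S\arabic*)}]
\item\label{S1} $|V_j|/n\to c_j=c_{j^*}$ for all $j\in[t]$.
\item\label{S2} In $G$, every vertex of $V_j$ has at least $\gamma d$ neighbours in $V_{j^*}$.
\item\label{S3} For every $\tau>0$ there is a $\nu>0$ such that eventually $e_G(A,B)\geq\nu dn$ for all $j\in[t]$, $A\subseteq V_j$, and $B\subseteq V_{j^*}$ with $|A|,|B|\geq\tau n$ and $|A|+|B|\geq(c_j-\nu)n$.
\item\label{S4} $e_G(V_{j+1},V_{j^*})=\Omega(dn)$ for all $j\in[t-1]$.
\item\label{S5} $m_j:=\sum_{i\leq j}(|V_{i^*}|-|V_i|)\geq1$ for all $j\in[t/2]$.
\end{enumerate}
\end{lemma}

The proof is given in Section~\ref{sec:stair}.

We will cover the blocks $V_j\cup V_{j^*}$ one after another, and in each block we have to pick up the paths built before. Contracting these paths leads to a problem about digraphs.

\begin{dfn}
A digraph on $n$ vertices is \emph{$(\gamma,\eta)$-robust} if for some $d>0$,
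\begin{enumerate}[label={\rm(D\arabic*)}]
\item\label{D1} all in- and out-degrees are at most $d$,
\item\label{D2} $e(X)\leq(|X|/n+\eta)d|X|$ for every vertex set $X$, and
\item\label{D3} $e(A,B)\geq\gamma d\min(|A|,|B|)$ whenever $|A|+|B|\geq n$.
\end{enumerate}
\end{dfn}

The next statement is a sparse counterpart of the theorem of K\"uhn, Osthus, and Treglown~\cite{KOT} on robust outexpanders.

\begin{prop}[Robust Digraphs]\label{prop:robust}
Let $1/n\ll\eta\ll\gamma\leq1$. Every $(\gamma,\eta)$-robust digraph on $n$ vertices has a directed Hamiltonian cycle.
\end{prop}

Its proof is completed in Section~\ref{sec:casc}. We first pass to a subdigraph of bounded degree and large girth. There we build many long cascades and cover all vertices by paths between them. A suitable choice of pairings in the cascades gives a cycle factor in which every cycle meets a small prepared structure, and that structure then merges the cycles.

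We use the Lov\'asz Local Lemma several times, always in the following form.

\begin{lemma}[Local Lemma]\label{lem:lll}
Consider independent random variables indexed by a finite set $I$ and finitely many events $E$, each determined by the variables in a non-empty set $I_E\subseteq I$. Suppose that $0<y\leq1/2$ and
\[
\sum_{E:\,i\in I_E}e^{2y|I_E|}\,\mathbb P(E)\leq y\qquad\text{for every }i\in I.
\]
Then with probability at least $e^{-2y|I|}$ none of the events occurs.
\end{lemma}

This is the general Local Lemma~\cite[Lemma~5.1.1]{AS} with $x_E=e^{2y|I_E|}\mathbb P(E)$, combined with the estimate $1-x\geq e^{-2x}$ for $0\leq x\leq1/2$.

In the following deduction we balance and join expanding pieces by a few edges, as K\"uhn, Lo, Osthus, and Staden~\cite{KLOS} did for dense regular graphs.

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}]
If the theorem fails for some $\eps$, there is a critical sequence in which no $G$ is Hamiltonian. Apply Lemma~\ref{lem:stair}, and set $k=\lfloor t/2\rfloor$ and $m_0=0$. By~\ref{S1} we have $m_j=o(n)$ for $j\leq k$.

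Colour the vertices with three colours such that, for all $j$, every vertex of $V_j$ has at least $\gamma d/4$ neighbours of each colour in $V_{j^*}$. Such a colouring exists by~\ref{S2}, Chernoff's inequality, and Lemma~\ref{lem:lll} with $y=1/(4d)$.

For $j\in[k]$ choose a matching $M_j\subseteq G$ of $2m_j$ edges between $V_{j^*}$ and $V_{j+1}$. The one exception is the case $j=k=t/2$, in which these two classes coincide and $M_k$ consists of $m_k$ edges inside $V_{k+1}$. By~\ref{S4}, some pair of colours carries $\Omega(dn)$ of the available edges, and hence a matching of size $\Omega(n)$. So we may assume that each $M_j$ uses at most two colours. Every class meets at most one of the matchings. Therefore, if $Z$ denotes the set of all matched vertices, then
\begin{equation}\label{eq:mindeg}
\text{every vertex of $V_j$ has at least $\gamma d/4$ neighbours in $V_{j^*}\setminus Z$.}
\end{equation}

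\begin{claim}\label{cl:close}
The following holds eventually. Let $j\in[t]$, $V_j\setminus Z\subseteq X\subseteq V_j$, and $V_{j^*}\setminus Z\subseteq Y\subseteq V_{j^*}$, and let $\varphi\colon Y\to X$ be a bijection. Then there is a bijection $\psi\colon X\to Y$ such that $x\psi(x)\in E(G)$ for all $x\in X$ and the permutation $\varphi\circ\psi$ has only one cycle.
\end{claim}

\begin{proof}
Let $D$ be the digraph on $X$ with an edge from $x$ to $\varphi(y)$ whenever $xy\in E(G)$ and $x\neq\varphi(y)$. By~\eqref{eq:jumbled} it satisfies~\ref{D1} and~\ref{D2} with $2d$ in place of $d$ and $\eta=o(1)$.

Let $A\subseteq X$ and $B\subseteq Y$ with $|A|+|B|\geq|X|$, say with $|A|\leq|B|$. If $|A|\leq\gamma n/16$, then $|Y\setminus B|\leq|A|$, \eqref{eq:jumbled}, and~\eqref{eq:mindeg} give
\[
e_G(A,B)\geq\gamma d|A|/4-e_\Gamma(A,Y\setminus B)\geq\gamma d|A|/8\,.
\]
Otherwise~\ref{S3} with $\tau=\gamma/16$ gives $e_G(A,B)\geq\nu d|A|$. The omitted loops account for at most $|A|$ of these pairs. Thus~\ref{D3} holds with a fixed positive constant, and Proposition~\ref{prop:robust} yields a Hamiltonian cycle in $D$. This cycle defines $\psi$.
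\end{proof}

Suppose that some disjoint ordered pairs inside $Z\cap V_j$ and inside $Z\cap V_{j^*}$ are declared to be \emph{virtual edges}. A \emph{unit} is a virtual edge or a vertex in no virtual edge, so every unit has a first and a last vertex. We assert the following.
\begin{itemize}
\item[$(*)$] If $V_j$ and $V_{j^*}$ contain equally many units, then there is a cycle with vertex set $V_j\cup V_{j^*}$ which consists of all virtual edges and of edges of $G$.
\end{itemize}
Let $X$ consist of the last vertices of the units in $V_j$, and $Y$ of the first vertices of the units in $V_{j^*}$. If $j=j^*$, the units themselves are disjoint paths from $Y$ to $X$. If $j\neq j^*$, we apply Claim~\ref{cl:close} to $j^*$ and an arbitrary bijection in order to match the last vertices of the units in $V_{j^*}$ to the first vertices of the units in $V_j$. In both cases $V_j\cup V_{j^*}$ is partitioned into paths from $Y$ to $X$. These define a bijection $\varphi$, and Claim~\ref{cl:close} proves~$(*)$.

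Now let $j\in[k]$, and suppose inductively that we have $m_{j-1}$ disjoint paths in $G$ whose set of ends is $Z\cap V_j$ and whose set of inner vertices is $\bigcup_{i<j}(V_i\cup V_{i^*})$. For $j=1$ there are no such paths. Represent each path by a virtual edge in $V_j$. Split $Z\cap V_{j^*}$ into $m_j$ virtual edges, taking the edges of $M_k$ if $j=t/2$. Since $|V_j|-m_{j-1}=|V_{j^*}|-m_j$, we can apply~$(*)$ and substitute the paths back. This gives a cycle on $\bigcup_{i\leq j}(V_i\cup V_{i^*})$.

If $j=t/2$, this is a Hamiltonian cycle of $G$. Otherwise we delete the $m_j\geq1$ virtual edges in $V_{j^*}$ and add $M_j$, which produces the paths required for $j+1$. If $t$ is odd, a final application of~$(*)$ to the class $V_{k+1}$ gives a Hamiltonian cycle of $G$. In either case we have a contradiction.
\end{proof}

\section{Staircase Lemma}\label{sec:stair}

The main point is that two sets of total size about $n$ with few edges between them must both be close to initial segments of the degree ordering.

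\begin{proof}[Proof of Lemma~\ref{lem:stair}]
Put $h(v)=d_H(v)n/d$. This is a non-increasing function on $[n]$, and for all $i<n/2$,
\begin{equation}\label{eq:h}
h(i)\leq n-i-\eps n\qquad\text{or}\qquad h(n-i-s)\leq i-\eps n\,.
\end{equation}
The case $i=1$ gives $h\leq(1-\eps)n$, and thus $\delta(G)\geq\eps d/2$. By~\eqref{eq:jumbled}, for all $S\subseteq[n]$ and $\xi>0$,
\begin{equation}\label{eq:typ}
\text{at most $\frac{\lambda^2n}{\xi^2d^2}$ vertices have fewer than $\Bigl(\frac{|S|}n-\xi\Bigr)d$ $\Gamma$-neighbours in $S$.}
\end{equation}
Below, ``almost all'' means all but $o(n)$, and neighbours are taken in $G$ unless stated otherwise.

\begin{claim}\label{cl:init}
Suppose that along a subsequence $|A|/n\to x\in(0,1)$, $|B|/n\to1-x$, and $e_G(A,B)=o(dn)$. Then
\begin{enumerate}[label={\rm(\roman*)}]
\item for every fixed $\xi>0$, almost all $v\in A$ satisfy $h(v)\geq(1-x-\xi)n$,
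\item almost all $v\notin[xn]$ satisfy $h(v)\leq(1-x-\eps)n$, and
\item $|A\triangle[xn]|=o(n)$.
\end{enumerate}
The same holds with $B$ and $1-x$ in place of $A$ and $x$.
\end{claim}

\begin{proof}
Part~(i) follows from~\eqref{eq:typ}, and (iii) follows from (i) and~(ii). For~(ii) we may assume by symmetry that $x\leq1/2$. Fix a sufficiently small $\xi>0$.

For $i=\lceil(x-\xi)n\rceil$, part~(i) gives $h(i)\geq(1-x-\xi)n>n-i-\eps n$. Hence the second alternative in~\eqref{eq:h} holds, and $h(v)\leq(x-\eps)n$ for all $v\geq(1-x+\xi)n$. As $\xi$ was arbitrary, this proves~(ii) for $1-x$, which settles the case $x=1/2$.

If $x<1/2$, take $i=\lfloor(x+\xi)n\rfloor<n/2$. Part~(i) for $B$ gives $h(n-i-s)\geq(x-\xi)n>i-\eps n$. Now the first alternative holds, and $h(v)\leq(1-x-\eps)n$ for all $v\geq(x+\xi)n$.
\end{proof}

\subsection*{First Step: the intervals}
The functions $x\mapsto e_G([xn],[(1-x)n])/(dn)$ are bounded, and Lipschitz with constant $4$ up to an error of $O(1/n)$. After passing to a subsequence they converge pointwise on $[0,1]$. Call $x$ \emph{tight} if the limit vanishes at $x$.

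If $0<x<y<1$ are tight, then part~(ii) of the claim for $x$ and part~(i) for $y$ show that $y-x\geq\eps$. So there are only finitely many tight points $0=x_0<\dots<x_t=1$, and $x_{t-j}=1-x_j$ by symmetry. Set $c_j=x_j-x_{j-1}$, $I_j=[x_jn]\setminus[x_{j-1}n]$, and $\gamma=\eps/(8t)$. Then
\begin{equation}\label{eq:sparse}
e_G(I_i,I_j)=o(dn)\qquad\text{whenever }i+j\leq t\,.
\end{equation}

Call $v\in I_j$ \emph{normal} if it has at least $2\gamma d$ neighbours in $I_{j^*}$ and at most $\gamma d$ in $\bigcup_{i<j^*}I_i$. Almost all $v\in I_j$ satisfy $h(v)\leq(1-x_{j-1}-\eps)n$. By~\eqref{eq:typ}, almost all of these have at least $\eps d/2$ neighbours in $[(1-x_{j-1})n]=\bigcup_{i\leq j^*}I_i$. Together with~\eqref{eq:sparse}, this shows that almost all vertices are normal.

\subsection*{Second Step: the exceptional vertices}
By~\eqref{eq:jumbled}, every set of $o(n)$ vertices induces a graph of average degree $o(d)$. Start with the set $T$ of vertices that are not normal, and keep adding vertices that have at least $\gamma d$ neighbours in $T$. If $T$ ever doubled in size, it would at that moment have average degree at least $\gamma d$. So the process stops with $|T|=o(n)$.

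Put $I_j\setminus T$ into $V_j$ for every $j$. As long as some vertices are unassigned, one of them has at most $\gamma d$ unassigned neighbours, and hence at least $t\gamma d$ assigned ones. Let $i$ be the least index such that this vertex has at least $\gamma d$ neighbours in the current set $V_i$, and put it into $V_{i^*}$.

The resulting partition satisfies $|V_j\triangle I_j|=o(n)$, \ref{S1}, and~\ref{S2}. Moreover, \eqref{eq:sparse} holds for the sets $V_j$ as well, and
\begin{equation}\label{eq:few}
\text{every vertex of $V_j$ has at most $(t+1)\gamma d\leq\eps d/4$ neighbours in }\textstyle\bigcup_{i<j^*}V_i\,.
\end{equation}

\subsection*{Third Step: the remaining properties}
Suppose that~\ref{S3} fails. Passing to a subsequence and shrinking the offending sets, we find $j$, $a\in(0,c_j)$, $A\subseteq V_j$, and $B\subseteq V_{j^*}$ with $|A|/n\to a$, $|B|/n\to c_j-a$, and $e_G(A,B)=o(dn)$. By~\eqref{eq:sparse}, Claim~\ref{cl:init} applies to $A\cup\bigcup_{i<j}V_i$ and $B\cup\bigcup_{i<j^*}V_i$. Part~(iii) shows that $x_{j-1}+a$ is tight, a contradiction.

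Suppose that $e_G(V_{j+1},V_{j^*})=o(dn)$ along a subsequence. Then the claim applies to $V_{j+1}\cup\bigcup_{i<j}V_i$ and $V_{j^*}\cup\bigcup_{i<j^*-1}V_i$. The first set contains $V_{j+1}$ and misses $V_j$, contrary to~(iii). This proves~\ref{S4}.

For~\ref{S5}, let $j\leq t/2$, and consider the disjoint sets $A=\bigcup_{i\leq j}V_i$ and $U=\bigcup_{i\leq j}V_{i^*}$. Both have size $(x_j+o(1))n$. Put $z=\lfloor16\lambda^2n/(\eps d)^2\rfloor$, so that eventually $s>2z$. By~\eqref{eq:typ} and~\eqref{eq:few},
\begin{align*}
h(v)&\geq n-|U|-\eps n/2&&\text{for all but at most $z$ vertices $v\in A$,}\\
h(v)&\geq|A|-\eps n/2&&\text{for all but at most $z$ vertices $v\notin U$.}
\end{align*}
Let $i=\min(|A|-z,\lceil n/2\rceil-1)=(x_j+o(1))n$. The first estimate excludes the first alternative in~\eqref{eq:h}. Hence at least $i+s+1$ vertices satisfy $h(v)\leq i-\eps n$, and the second estimate gives $|U|\geq i+s+1-z\geq i+z+2$. So $|U|>|A|$ or $|U|>n/2$, and in both cases $m_j=|U|-|A|\geq1$.
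\end{proof}

\section{Sparsification}\label{sec:sparse}

We now turn to Proposition~\ref{prop:robust}. The first task is to reach bounded degree and large girth. The Local Lemma was used for a similar purpose by Kun~\cite{Kun}.

\begin{dfn}
An orientation $K$ of a simple graph on $n$ vertices is \emph{$(\alpha,\Delta)$-thin} if
\begin{enumerate}[label={\rm(K\arabic*)}]
\item\label{K1} all in- and out-degrees are at least $\alpha\Delta$, and all total degrees are at most $\Delta$,
\item\label{K2} $e(X)\leq(|X|/n+\Delta^{-1/2})\Delta|X|$ for every vertex set $X$,
\item\label{K3} $e(A,B)\geq\alpha\Delta\min(|A|,|B|)-12n$ whenever $|A|+|B|\geq n$, and
\item\label{K4} the underlying graph has no cycle of length at most $\sqrt{\log n}$.
\end{enumerate}
\end{dfn}

\begin{lemma}[Sparsification]\label{lem:sparse}
Let $1/n\ll\eta\ll1/\Delta\ll\gamma\leq1$ with $\Delta\in\mathbb N$. Every $(\gamma,\eta)$-robust digraph $D$ on $n$ vertices has a spanning $(\gamma^2/400,\Delta)$-thin subdigraph.
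\end{lemma}

\begin{proof}
Choose an integer $M$ with $\eta\ll1/M\ll1/\Delta$. The underlying simple graph $\bar D$ has maximum degree at most $2d$. We begin by counting its short closed walks, in the spirit of Lov\'asz and Simonovits~\cite{LoSi}. Fix a vertex $v$, and let $w_t(Y)$ be the number of walks of length $t$ in $\bar D$ from $v$ to $Y$. We claim that
\begin{equation}\label{eq:walks}
w_t(Y)\leq(6d/\sqrt M)^t\sqrt{|Y|}\qquad\text{if }|Y|\leq\eta n/(2M^t)\,.
\end{equation}
This is clear if $t=0$ or $Y=\varnothing$. Otherwise $w_t(Y)=\sum_{1\leq i\leq2d}w_{t-1}(X_i)$, where $X_i$ is the set of vertices with at least $i$ neighbours in $Y$.

If $i\geq2d/M$, then $|X_i|\leq M|Y|$, so~\ref{D2} gives $i|X_i|\leq2e(X_i\cup Y)\leq8\eta dM|Y|$. Thus in fact $|X_i|\leq4\eta M^2|Y|\leq|Y|/M$. Since $\sum_i|X_i|\leq2d|Y|$, the sets $X_i$ with $i<2d/M$ can be cut into a total of at most $4d/M$ pieces of size at most $M|Y|$. Induction now yields
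\[
w_t(Y)\leq(6d/\sqrt M)^{t-1}\Bigl(2d\sqrt{|Y|/M}+\frac{4d}M\sqrt{M|Y|}\Bigr),
\]
which is~\eqref{eq:walks}.

By~\ref{D3}, all in- and out-degrees of $D$ are at least $\gamma d$. Let $k=\lfloor\gamma\Delta/160\rfloor$, and let every vertex pick $k$ out-edges and $k$ in-edges, all uniformly and independently. Put $\pi=4k/(\gamma d)$, so that $2d\pi\leq\Delta/20$. Ignoring directions, the picks form a multigraph. It contains a given multigraph $J$ with probability at most $\pi^{e(J)}$, and this event depends only on the picks of the vertices of $J$.

We declare three kinds of multigraphs $J$ supported on $\bar D$ to be \emph{bad}. For each kind we bound the sum of $e^{|V(J)|}\pi^{e(J)}$ over all $J$ containing a fixed vertex.
\begin{itemize}
\item Cycles of length $t$ with $2\leq t\leq\sqrt{\log n}$, where a double edge is a cycle of length~$2$. By~\eqref{eq:walks} the sum is at most $\sum_{t\geq2}(\Delta/\sqrt M)^t$.
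\item Stars with $\Delta$ leaves. A vertex lies in at most $(\Delta+1)(2d)^\Delta/\Delta!$ of them, so the sum is at most $e(\Delta+1)(e^2/20)^\Delta$.
\item Simple graphs consisting of a tree on $x$ vertices and $u=\lceil(x/n+\Delta^{-1/2})\Delta x/2\rceil$ further edges on the same vertices. There are at most $(8d)^{x-1}$ choices for the tree and, by~\ref{D2}, at most $(2ed/\Delta)^u$ choices for the further edges. So the sum is at most $\sum_{x\geq1}\Delta^x2^{-x\sqrt\Delta/2}$.
\end{itemize}
Each of the three sums is less than $1/6$. By Lemma~\ref{lem:lll} with $y=1/2$, no bad multigraph appears with probability at least $e^{-n}$. In that case the picks form an oriented graph satisfying~\ref{K1} and~\ref{K4} with $\alpha=\gamma^2/400$. It also satisfies~\ref{K2}, since a set violating~\ref{K2} would have a connected component violating it, and this component would contain a bad graph of the third kind.

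Finally, let $|A|+|B|\geq n$ and $m=\min(|A|,|B|)$. As $\alpha\Delta\leq\gamma k/2$, the inequality in~\ref{K3} is trivial unless $\gamma km\geq24n$. By~\ref{D1} and~\ref{D3}, the expected number of picks that are out-edges of vertices in $A$ and end in $B$ is at least $\gamma km$. By Chernoff's inequality there are fewer than $\gamma km/2$ of them with probability at most $e^{-\gamma km/8}\leq e^{-3n}$. Since $4^ne^{-3n}<e^{-n}$, some outcome has all four properties.
\end{proof}

\section{Reservoir}\label{sec:res}

In this section and the next two, $K$ is an $(\alpha,\Delta)$-thin digraph on a set $V$ of $n$ vertices, and
\begin{equation}\label{eq:hier}
1/n\ll1/\Delta\ll\zeta\ll\mu\ll\sigma\ll\tau\ll\xi\ll\alpha\leq1\,.
\end{equation}
We also set
\[
c=\Bigl\lceil\frac4{\alpha\tau}\Bigr\rceil,\qquad\ell=\lceil\log^5n\rceil,\qquad w=\ell\Bigl\lfloor\frac{\mu n}\ell\Bigr\rfloor,\qquad q=\Bigl\lfloor\frac{(1-\sigma/2)n}w\Bigr\rfloor.
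\]
We split $V$ into a \emph{reservoir} $R=R_0\cup\dots\cup R_c$ and sets $W_1,\dots,W_q$. The intended density $p_W$ of a part $W$ is $\xi$ for $R_0$, $\xi/c$ for each of $R_1,\dots,R_c$, and $(1-2\xi)/q$ for each $W_i$. All these densities are at least $\mu/2$.

\begin{lemma}[Reservoir Lemma]\label{lem:res}
There is such a partition with the following properties.
\begin{enumerate}[label={\rm(R\arabic*)}]
\item\label{R1} Every part $W$ has size $(1\pm\zeta)p_Wn$, and every vertex has at least $\alpha p_W\Delta/2$ in-neighbours and at least $\alpha p_W\Delta/2$ out-neighbours in $W$.
\item\label{R2} If $e(A,B)=0$, then there are $a\geq|A|/n$ and $b\geq|B|/n$ with
\[
a+b+\alpha\min(a,b)\leq1+\zeta
\]
such that $|A\cap W|\leq(a+\zeta)p_Wn$ and $|B\cap W|\leq(b+\zeta)p_Wn$ for every part $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the container argument of Kleitman and Winston~\cite{KW}. For a set $T$ of at most $n/\sqrt\Delta$ vertices, let $B_T=V\setminus N^+(T)$, and let $A_T$ be the set of vertices with fewer than $\sqrt\Delta$ out-neighbours in $B_T$. If $e(A,B)=0$, start with $T=\varnothing$ and add a vertex of $A\setminus A_T$ to $T$ for as long as there is one. Each step removes at least $\sqrt\Delta$ vertices from $B_T$. So we end with $|T|\leq n/\sqrt\Delta$, $A\subseteq A_T$, and $B\subseteq B_T$.

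Let $a=|A_T|/n$, $b=|B_T|/n$, and $x=\max(0,1-a-b)$. We have $e(A_T,B_T)\leq\sqrt\Delta\,n$. Adding $xn$ vertices to $A_T$ and applying~\ref{K3} shows that $\alpha\min(a,b)\leq x+2/\sqrt\Delta$. If $x>0$, this gives the inequality in~\ref{R2}. If $x=0$, that inequality follows because $a+b\leq1+\min(a,b)$.

Now put every vertex independently into the part $W$ with probability $p_W$. There are at most $(e\sqrt\Delta)^{n/\sqrt\Delta}$ sets $T$. By Hoeffding's inequality, with probability at least $1-e^{-\zeta^2\mu^2n/4}$ we have $|S\cap W|=p_W(|S|\pm\zeta n)$ for all parts $W$ and all sets $S$ of the form $V$, $A_T$, or $B_T$.

Each degree requirement in~\ref{R1} depends on at most $\Delta$ vertices and fails with probability at most $e^{-\alpha\mu\Delta/16}$. Each vertex influences at most $2\Delta/\mu$ of these requirements. By Lemma~\ref{lem:lll} with $y=1/\Delta$, they all hold with probability at least $e^{-2n/\Delta}>e^{-\zeta^2\mu^2n/4}$.
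\end{proof}

Fix such a partition. The choice of $q$ gives $(1-2\xi)w\leq p_{W_i}n\leq(1-\xi)w$, and so $(1-3\xi)w\leq|W_i|\leq w$.

\begin{lemma}[Layers]\label{lem:layers}
If $L\supseteq W_i$ and $L'\supseteq W_{i+1}$ are disjoint sets of size $w$, then $K$ contains a perfect matching directed from $L$ to $L'$.
\end{lemma}

\begin{proof}
Otherwise Hall's theorem gives $A\subseteq L$ and $B\subseteq L'$ with $e(A,B)=0$ and $|A|+|B|=w+1$. The set $A\cup(L'\setminus B)$ has fewer than $2|A|$ vertices and, by~\ref{R1}, spans at least $\alpha w\Delta|A|/(4n)$ edges. So~\ref{K2} forces $|A|\geq\alpha w/40$, and likewise $|B|\geq\alpha w/40$. The numbers in~\ref{R2} satisfy $a\geq|A|/w-4\xi$ and $b\geq|B|/w-4\xi$. Hence $a+b+\alpha\min(a,b)\geq1+\alpha^2/40-12\xi>1+\zeta$, a contradiction.
\end{proof}

\section{Connecting Lemma}\label{sec:conn}

To connect two vertices we grow a tree of linear size from each of them inside $R_0$, and then climb through $R_1,\dots,R_c$ from one set of leaves to the other. In~\cite{Sch} the quantity that increases during the climb is the position in the degree ordering. Here it is the proportion of a part that can be reached.

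The trees are grown and removed again by the method of Friedman and Pippenger~\cite{FP} and of Feldman, Friedman, and Pippenger~\cite{FFP}; see also~\cite{DKN}. We include the short argument.

A \emph{port} is a pair $(v,+)$ or $(v,-)$ with $v\in V$, and its neighbourhood is $N(v,\pm)=N^\pm(v)\cap R_0$. An \emph{assignment} is a map $f$ from a set $U\subseteq R_0$ to the ports such that $u\in N(f(u))$ for all $u\in U$ and every port has at most four preimages. Let $m=\lfloor10\tau n\rfloor$. We call $f$ \emph{good} if every set $X$ of at most $2m$ ports satisfies
\[
\operatorname{sl}(X):=|N(X)\setminus U|-4|X|+|f^{-1}(X)|\geq0\,.
\]

\begin{lemma}\label{lem:ffp}
The empty assignment is good, and so is every restriction of a good assignment. If $f$ is good, $|U|\leq m$, and a port $P$ has fewer than four preimages, then $f$ has a good extension which maps one new vertex to $P$.
\end{lemma}

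\begin{proof}
Every set $X$ of at most $2m$ ports satisfies $|N(X)|\geq5|X|$. Otherwise, by~\ref{R1}, fewer than $6|X|$ vertices would span at least $\alpha\xi\Delta|X|/4$ edges, contrary to~\ref{K2}. So the empty assignment is good. Deleting a vertex $u$ from $U$ never decreases $\operatorname{sl}(X)$, because $f(u)\in X$ implies $u\in N(X)$.

For the last assertion, call $X$ \emph{full} if $|X|\leq2m$ and $\operatorname{sl}(X)=0$. Full sets have size at most $m$, since they satisfy $\operatorname{sl}(X)\geq|X|-|U|$. As $\operatorname{sl}$ is submodular, the union of two full sets is therefore full. Suppose that no $u\in N(P)\setminus U$ gives a good extension. Then each such $u$ lies in $N(X_u)$ for some full set $X_u\not\ni P$. The union $X$ of these sets is full, and $\operatorname{sl}(X\cup\{P\})=|f^{-1}(P)|-4<0$, a contradiction.
\end{proof}

A subdigraph $S\subseteq K$ is \emph{extendable} if there is a good assignment on $V(S)\cap R_0$ such that the edge between each assigned vertex and its port belongs to $S$. Adding isolated vertices outside $R_0$ preserves this property. Write
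\[
\Lambda(x)=2\lceil\log(\tau n/x)\rceil+c+1\,.
\]

\begin{lemma}[Connecting Lemma]\label{lem:conn}
Let $S$ be extendable, with at most $\sigma n$ vertices and all in- and out-degrees at most two.
\begin{enumerate}[label={\rm(\alph*)}]
\item Every $v\in V(S)$ has two out-neighbours and two in-neighbours in $R_0\setminus V(S)$ such that adding any one of the four corresponding edges keeps $S$ extendable.
\item Let $X,Y\subseteq V(S)$ be disjoint sets of size $x\geq1$. Every orientation of a path of length $\Lambda(x)$ has a copy $Q$ in $K$ which starts in $X$, ends in $Y$, has its inner vertices in $R\setminus V(S)$, and is such that $S\cup Q$ is extendable.
\end{enumerate}
\end{lemma}

\begin{proof}
Every port has at most two preimages. For~(a), extend the assignment twice at the relevant port and then delete either of the two new vertices.

For~(b), let $h=\lceil\log(\tau n/x)\rceil$. Use Lemma~\ref{lem:ffp} to attach disjoint complete binary trees of depth $h$ to the vertices of $X\cup Y$. Their levels are oriented like the first $h$ edges of the given path for roots in $X$, and like the last $h$ edges for roots in $Y$. This takes at most $8\tau n$ new vertices. The sets $A_0$ and $B_0$ of leaves on the two sides have size at least $\tau n$.

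For $i\in[c]$, let $A_i$ be the set of vertices in $R_i\setminus V(S)$ which are joined to $A_{i-1}$ by an edge oriented like the $(h+i)$-th edge of the path. Put $a_0=|A_0|/n$, $a_i=|A_i|/(\xi n/c)$, and $\vartheta=2\zeta+\sigma c/\xi\leq\alpha\tau/16$. Apply~\ref{R2}, in the appropriate order, to $A_{i-1}$ and $R_i\setminus(A_i\cup V(S))$. The two resulting numbers are at least $a_{i-1}-\vartheta$ and $1-a_i-\vartheta$, so
\[
a_i\geq a_{i-1}+\alpha\min(a_{i-1},1-a_i)-4\vartheta\,.
\]
By induction, $a_i\geq\min(\tau+i\alpha\tau/4,\,1-\tau/2)$. In particular $a_c\geq1-\tau/2$. Since $|B_0|\geq\tau n$, property~\ref{R2} shows that there are edges in both directions between $A_c$ and $B_0$.

Take such an edge with the required direction and trace it back through $A_c,\dots,A_0$ and through the two trees. This gives $Q$. Restricting the assignment to $V(S\cup Q)\cap R_0$ shows that $S\cup Q$ is extendable.
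\end{proof}

\section{Cascades}\label{sec:casc}

The following resembles the absorber in~\cite{Sch}, with the absorbed vertex left out.

\begin{dfn}
A \emph{cascade} of order $k$ consists of $2k$ distinct vertices, the \emph{tails} $a_i$ and the \emph{heads} $b_i$ for $i\in\mathbb Z/k\mathbb Z$, together with the directed edges $a_ib_i$ and $a_ib_{i+1}$. In \emph{state $0$} we use the edges $a_ib_i$, and in \emph{state $1$} the edges $a_ib_{i+1}$.

A \emph{crossing} is a cascade of even order $k$ together with disjoint directed paths from $b_i$ to $a_{i+1}$, for $1\leq i\leq k-2$, whose inner vertices lie outside the cascade.
\end{dfn}

In state $0$, a crossing is covered by its two \emph{lanes}
\[
a_0b_0\qquad\text{and}\qquad a_1b_1\dots a_2b_2\dots a_{k-1}b_{k-1}\,.
\]
In state $1$ it is covered by the two paths
\[
a_0b_1\dots a_2b_3\dots a_{k-2}b_{k-1}\qquad\text{and}\qquad a_1b_2\dots a_3b_4\dots a_{k-1}b_0\,.
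\]
So if the lanes lie on different cycles of a cycle factor, changing the state merges these two cycles. Gadgets with this property are the comparators of the sorting network method~\cite{HMMP,DMMPS}; see also the variant in~\cite{Muy}.

A crossing will cost about $\log^2n$ vertices, so we can afford only $o(n)$ of them. Lemma~\ref{lem:layers}, however, leaves us with linearly many paths. Long cascades bridge this gap. Let $r=\lfloor(\log n)^{1/4}\rfloor$.

\begin{lemma}[Strands]\label{lem:strands}
There are $w/\ell$ disjoint cascades of order $\ell$ in $K$, called \emph{long}, and a partition of $V$ into $w$ directed paths, called \emph{strands}, each leading from a head to a tail of the long cascades. Moreover, some strands can be \emph{marked} so that the following holds.
\begin{enumerate}[label={\rm(C\arabic*)}]
\item\label{C1} In every long cascade at least one marked strand starts.
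\item\label{C2} Unmarked strands have length at most $15\log\log n$.
\item\label{C3} If two different unmarked strands end in the same long cascade, then no directed path of length at most $r$ joins their last vertices.
\item\label{C4} Every choice of states for the long cascades completes the strands to a cycle factor. If for some choice each cycle contains a marked strand, then $K$ is Hamiltonian.
\end{enumerate}
\end{lemma}

\begin{proof}
Enlarge $W_1$ and $W_q$ to disjoint sets $L_1$ and $L_q$ of size $w$ using vertices of $R_1$. Let $S$ be the edgeless digraph on $L_1\cup L_q$, which is extendable. We enlarge $S$ by repeated applications of Lemma~\ref{lem:conn}. Its in- and out-degrees will never exceed two, and we check below that it never has more than $\sigma n$ vertices.

\subsection*{First Step: long cascades}
Start at an unused vertex of $R_1$ and grow a path with $2\ell-\Lambda(1)$ edges of alternating directions. In each step, choose uniformly at random between the two vertices provided by Lemma~\ref{lem:conn}(a). Let $g=\lfloor\sqrt{\log n}/2\rfloor$. By~\ref{K4}, the $2^g$ possible continuations of any initial segment by $g$ steps end in different vertices. Hence the probability that two vertices at distance at least $g$ on the path have distance at most $r$ in the underlying graph of $K$ is at most $(2\ell)^2\Delta^{r+1}2^{-g}<1$.

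Fix a path for which this does not happen, and close it to a cascade of order $\ell$ by Lemma~\ref{lem:conn}(b). Call the inner vertices of the closing path \emph{special} and all other vertices of the cascade \emph{ordinary}. There are at most $3\log n$ special vertices, and they include a head and a tail.

No directed path of length at most $r$ joins two different ordinary tails of this cascade. If they are at least $g$ apart on the alternating path, this follows from our choice. Otherwise the segment between them, which is not a directed path, would form a cycle of length at most $g+r$ with such a path, contrary to~\ref{K4}.

We build $w/\ell$ disjoint cascades in this way.

\subsection*{Second Step: short links}
Next we join the heads to the vertices of $L_1$ by disjoint directed paths, called \emph{links}. Suppose that $x\geq n/\log^3n$ ordinary heads have no link yet. Apply Lemma~\ref{lem:conn}(b) to these heads and to any $x$ unlinked vertices of $L_1$. This gives one more link, of length $\Lambda(x)\leq7\log\log n$. Repeat until fewer than $n/\log^3n$ ordinary heads are unlinked. In the same way we build links from $L_q$ to the ordinary tails. The number of vertices used in this step is at most
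\[
2\sum_{x=1}^w\Lambda(x)\leq2w\bigl(2\log(en/w)+c+3\bigr)\leq\sigma n/5\,.
\]

\subsection*{Third Step: marked links}
Pair the remaining heads with the remaining vertices of $L_1$, and the remaining vertices of $L_q$ with the remaining tails. This gives pairs $(x_1,y_1),\dots,(x_z,y_z)$ with $2\leq z\leq4n/\log^3n$.

Use Lemma~\ref{lem:conn} to build $z-1$ disjoint crossings of order $2\lceil\log n\rceil$, starting each at an unused vertex of $R_1$. Each of them has $O(\log^2n)$ vertices. For $i\in[z]$, build a \emph{marked link} from $x_i$ to $y_i$ which runs through the second lane of crossing $i-1$ (if $i>1$) and the first lane of crossing $i$ (if $i<z$). This needs at most three connecting paths of length $\Lambda(1)$ per link.

Just before the very last connection, $S$ has at most $4w+\sigma n/5+O(n/\log n)\leq\sigma n/3$ vertices. Note that $\sigma n/2\leq n-(q-2)w\leq\sigma n$. We may therefore prolong the unfinished link by Lemma~\ref{lem:conn}(a) so that, after the last connection, $S$ has exactly $n-(q-2)w$ vertices.

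\subsection*{Fourth Step: layers}
Since $V(S)\subseteq R\cup W_1\cup W_q$, we can partition $V\setminus V(S)$ into sets $L_i\supseteq W_i$ of size $w$, where $1<i<q$. Lemma~\ref{lem:layers} gives perfect matchings from $L_i$ to $L_{i+1}$ for all $i<q$. Together with the links, they form the strands. We mark a strand if it contains a marked link. All special vertices lie on marked strands, so \ref{C1}--\ref{C3} hold.

For~\ref{C4}, take a cycle factor as described there. For $i=1,\dots,z-1$ in turn, change the state of crossing $i$ if its lanes lie on different cycles. Vertices on a common cycle remain on a common cycle throughout. The marked links $i$ and $i+1$ both meet crossing $i$, so in the end the vertices of all marked links lie on one cycle. Every original cycle contained a marked link, and hence this cycle is Hamiltonian.
\end{proof}

It remains to choose the states. If they are random, then a walk along a cycle of the factor is a simple random walk on the strands until it revisits a cascade. We show that it is very likely to reach a marked strand first.

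\begin{lemma}[Choice of States]\label{lem:states}
The states of the long cascades can be chosen such that every cycle of the resulting factor contains a marked strand.
\end{lemma}

\begin{proof}
If a strand ends at the tail $a_i$ of a long cascade, its two \emph{successors} are the strands starting at $b_i$ and $b_{i+1}$. A \emph{route} of length $u$ is a sequence $Q_0,\dots,Q_u$ of unmarked strands, each a successor of the previous one. Its \emph{weight} is $2^{-u}$. Let $P$ be the matrix indexed by the unmarked strands with $P(Q,Q')=1/2$ if $Q'$ is a successor of $Q$, and $P(Q,Q')=0$ otherwise. All row and column sums of $P$ are at most one, and $P^u(Q,Q')$ is the total weight of the routes of length $u$ from $Q$ to $Q'$.

We first bound the operator norm of $P$. Let $f$ be a real function on the strands which vanishes on the marked ones. For a fixed long cascade, let $f_i$ be the value of $f$ on the strand starting at $b_i$. Some $f_i$ is zero by~\ref{C1}, so the Cauchy--Schwarz inequality gives $\sum_if_i^2\leq\ell^2\sum_i(f_i-f_{i+1})^2$. Consequently,
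\[
\sum_i\Bigl(\frac{f_i+f_{i+1}}2\Bigr)^2=\sum_if_i^2-\frac14\sum_i(f_i-f_{i+1})^2\leq\Bigl(1-\frac1{4\ell^2}\Bigr)\sum_if_i^2\,.
\]
Summing over all long cascades yields $\|P\|\leq e^{-1/(8\ell^2)}$. So for $L=\ell^3$,
\begin{equation}\label{eq:long}
\text{the routes of length $L$ have total weight at most $ne^{-\ell/8}\leq\ell^{-12}$.}
\end{equation}

Let $t=\lceil20\log\ell\rceil$. By~\ref{C2}, a route of length at most $2t$ corresponds to a directed walk of length at most $r$ in $K$. This walk is a path by~\ref{K4}. Hence~\ref{C3} implies that
\begin{equation}\label{eq:return}
\text{if $1\leq u\leq2t$, then $Q_0$ and $Q_u$ end in different cascades.}
\end{equation}
Again by~\ref{K4}, at most one route of length $t$ leads from a given strand to another. Since the row sums of $P$ are at most one, it follows that
\begin{equation}\label{eq:entry}
P^u(Q,Q')\leq2^{-t}\leq\ell^{-20}\qquad\text{for all $u\geq t$ and all $Q,Q'$.}
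\end{equation}

Call a route $Q_0,\dots,Q_u$ with $1\leq u\leq L$ \emph{bad} if $Q_0,\dots,Q_{u-1}$ end in distinct cascades and, in addition, $u=L$ or $Q_u$ ends in the same cascade as $Q_0$. Choose the states independently and uniformly. To each bad route associate the event that the factor follows it. This event is determined by the $u$ cascades in which $Q_0,\dots,Q_{u-1}$ end, and its probability is the weight of the route.

Fix a long cascade, and consider the bad routes of the second type whose event involves it. There are at most $L^2\ell$ ways to choose $u$, an index $i<u$, and a strand $Q_i$ ending in this cascade. By~\eqref{eq:return} we have $u-i\geq t$ or $i\geq t$. Suppose that $u-i\geq t$. The possible segments $Q_0,\dots,Q_i$ have total weight at most one. Each leaves at most $\ell$ choices for $Q_u$, so its completions have total weight at most $\ell^{-19}$ by~\eqref{eq:entry}. If $i\geq t$, we argue in the same way, choosing $Q_i,\dots,Q_u$ first.

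Together with~\eqref{eq:long}, this shows that the events involving our cascade have total probability at most $L^2\ell\cdot\ell^{-19}+\ell^{-12}=2\ell^{-12}$. Since $2e\ell^{-12}\leq1/(2L)$, Lemma~\ref{lem:lll} with $y=1/(2L)$ gives a choice of states for which the factor follows no bad route.

Suppose that some cycle of this factor has no marked strand. Going around it, repeatedly if necessary, gives a route $Q_0,\dots,Q_L$. If $Q_0,\dots,Q_{L-1}$ end in distinct cascades, this route is bad. Otherwise a shortest segment of positive length whose first and last strand end in the same cascade is bad. Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:robust}]
Set $\alpha=\gamma^2/400$ and choose constants as in~\eqref{eq:hier} with $\eta\ll1/\Delta$. Lemma~\ref{lem:sparse} gives a spanning $(\alpha,\Delta)$-thin subdigraph $K$. By Lemma~\ref{lem:states} and property~\ref{C4} of Lemma~\ref{lem:strands}, $K$ is Hamiltonian.
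\end{proof}

\section{Concluding Remarks}\label{sec:concl}

Theorem~\ref{thm:main} determines the order of the shift for fixed $\eps$, but not the best constant. A lower bound on the shift was needed only in the proof of~\ref{S5}, where $O(\eps^{-2}/p)$ suffices for $G(n,p)$. It would be interesting to know the true dependence on $\eps$, and how fast $\eps$ may tend to zero with $n$.

One may also ask for a random version of Sch\"ulke's theorem~\cite{Sch}. Does a P\'osa type pair degree condition force a tight Hamiltonian cycle in subgraphs of the random $3$-uniform hypergraph as soon as $p\geq C\log n/n$? Our argument relies on perfect matchings between layers, which give much less freedom for tight paths.

\end{document}
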